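\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introprop}[introtheorem]{Proposition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\m}{\mathrm m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\MM}{\mathfrak M}
\newcommand{\LI}{\Lambda_{\mathrm I}}
\newcommand{\LII}{\Lambda_{\mathrm{II}}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
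\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The Mahler measure of Gaussian periods of almost every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gaussian period of degree $n$ and least prime conductor has logarithmic Mahler measure of order $n\log\log n$ for almost all $n$, as conjectured by Cornelissen, Hokken and Ringeling. Their asymptotic formula, which concerns periods of fixed length, is extended to a set of degrees of density one, and the exponent in its error term is doubled. We also determine the Mahler measure of the $k$-th cyclovariety up to $o(1)$, with no restriction on the factorisation of $k$.

The proofs are unconditional. They use Stein's method, the geometry of numbers, Dirichlet polynomials and random submatrices.
\end{abstract}
\maketitle

\section{Introduction}

What is the size of the Gaussian period of degree $n$ and least prime conductor, when $n$ is a typical integer? Cornelissen, Hokken and Ringeling \cite{CHR} were led to this number by their search for cyclic algebraic integers of minimal height. They found its Mahler measure asymptotically along certain sets of degrees of density zero, and conjectured that its usual order is $n\log\log n$. We prove this conjecture.

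\subsection*{Gaussian periods and the cyclovariety}
Write $e(x)=e^{2\pi ix}$. Let $p=kn+1$ be prime and let $H\subseteq\FF_p^*$ be the subgroup of order $k$. The \emph{Gaussian periods} $\eta_a=\sum_{u\in H}e(au/p)$, for $a\neq0$, are conjugate algebraic integers of degree $n$. Their Weil height is
$$h_{k,p}=\frac1{p-1}\sum_{a\in\FF_p^*}\log^+|\eta_a| .$$
Let $\kappa(n)$ be the least $k\geq1$ for which $kn+1$ is prime, and let $\alpha_n$ be the corresponding period $\eta_1$. Its logarithmic Mahler measure is $\m(\alpha_n)=nh_{k,p}$.

Put $d=\phi(k)$. The coordinates of the $k$-th roots of unity in the basis $1,\zeta_k,\dots,\zeta_k^{d-1}$ give $k$ monomials in $d$ variables; call their sum $F_k$. The \emph{cyclovariety} $C_k$ is the hypersurface $x_0+F_k=0$. By Jensen's formula, its Mahler measure $\m(C_k)$ is the mean of $\log^+|F_k|$ on the unit torus. The main theorem of \cite[Theorem B]{CHR}, which builds on work of Myerson \cite{My} and of Kowalski and Untrau \cite{KU}, states that for $k=\kappa(n)$,
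\begin{equation}\label{old}
\Big|\frac{\m(\alpha_n)}n-\m(C_k)\Big|\leq\frac{4\sqrt3\,k(k+1)}{p^{1/d}}+\frac{2\log k}p .
\end{equation}

\subsection*{Asymptotic Mahler measure: almost all $n$}
We say that a property holds for \emph{almost all} $n$ if it fails for only $o(X)$ integers $n\leq X$. For almost all $n$ the number $\kappa(n)$ is so large that \eqref{old} is trivial. Our main result shows that the asymptotic formula nevertheless remains true. Let $\gamma$ be Euler's constant, and put $\gamma_k=\gamma$ for odd $k$ and $\gamma_k=\gamma+\log2$ for even $k$.

\begin{introtheorem}\label{A}
For almost all $n$,
\begin{equation}\label{new}
\frac{\m(\alpha_n)}n=\m(C_{\kappa(n)})+O\big((\log n)^{-2/5}\big)=\frac{\log\kappa(n)-\gamma_{\kappa(n)}}2+O\big((\log n)^{-2/5}\big),
\end{equation}
and
\begin{equation}\label{loglog}
\big(\tfrac12-o(1)\big)\,n\log\log n\leq\m(\alpha_n)\ll n\log\log n .
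\end{equation}
\end{introtheorem}

This proves \cite[Conjecture G]{CHR}, which is stated for odd $n$. That conjecture was reduced in \cite[\S9.2]{CHR} to the prime tuplets conjecture and two further conjectures, namely that $\m(C_{\kappa(n)})\gg\log\kappa(n)$ and $\m(\alpha_n)\asymp n\,\m(C_{\kappa(n)})$ for almost all odd $n$. Formula \eqref{new} contains both. The constant $\frac12$ in \eqref{loglog} cannot be increased, but we do not obtain a matching constant in the upper bound; see Sections \ref{final} and \ref{open}.

Theorem \ref{A} is deduced in Section \ref{final} from the next three statements.

\subsection*{Asymptotics of $\m(C_k)$: all $k$}
In \cite[Theorem E]{CHR}, $\m(C_k)$ is expanded when $k$ runs through primes, powers of $2$, or numbers $2q^r$ with $q$ prime and $r$ fixed. The general case is listed there as an open problem.

\begin{introtheorem}\label{B}
For all $k\geq2$,
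$$\m(C_k)=\frac{\log k-\gamma_k}2+O\Big(\frac{\log k}{\sqrt{\phi(k)}}\Big).$$
\end{introtheorem}

The expansions in \cite{CHR} contain a term $\sqrt{2/(\pi k)}$, so the error term is optimal up to logarithms. The proof, in Section \ref{gauss}, rests on the observation that $F_k$ is an eigenfunction of a suitable Laplacian. This allows us to use Stein's method in the form due to Meckes \cite{Me}.

\subsection*{Comparing $h_{k,p}$ and $\m(C_k)$}
\begin{introtheorem}\label{C}
Let $k\geq2$ and $d=\phi(k)$. The following hold with absolute implied constants.
\begin{enumerate}
\item For every prime $p\equiv1\bmod k$,
$$|h_{k,p}-\m(C_k)|\ll\frac{(kd)^2}{p^{2/d}}+\frac{\log k}p .$$
\item For each integer $1\leq r\leq k$, all but at most $(3k)^{4r}$ primes $p\equiv1\bmod k$ satisfy
$$|h_{k,p}-\m(C_k)|\ll\sqrt{\frac{k}{rd}}\,\log k .$$
\end{enumerate}
\end{introtheorem}

Part (1), proven in Section \ref{fixed}, squares the main error term in \eqref{old}. For $k=3,4$ it gives the rate $O(1/p)$ that was observed numerically in \cite{CHR}. Part (2) applies when $k$ is much larger than $\log p$. For comparison, the Gaussian limit law for periods in \cite{KU} has no exceptional primes, but requires $k$ to be prime and $o(\log p/\log\log p)$. We count exceptional primes by taking norms of short sums of roots of unity, a familiar device (see \cite{KS}).

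\subsection*{The size of $\kappa(n)$}
To apply these results we need the following auxiliary bound.

\begin{introprop}\label{D}
There is an absolute constant $\vartheta$ such that $\kappa(n)\leq(\log n)^\vartheta$ for almost all $n$.
\end{introprop}

Granville \cite{Gr} proved a sharper bound under the prime tuplets conjecture; for a classical unconditional bound, of the size of a power of $n$, see \cite{Mi}. We give a complete proof of Proposition \ref{D} in Sections \ref{primes} and \ref{bilinear}.

The strategy is to turn a bilinear sum over shifted primes into a determinant equation, to pad it with small primes, and to take a high moment. It comes from the work of OpenAI \cite{O1,O2} on shifted primes; see also Helfgott and Radziwi\l\l\ \cite{HR} and Lichtman \cite{Li}. We use no result from these papers. Our multipliers have size a power of $\log n$, and we bound the moment by viewing the determinant equation as a random submatrix, in the sense of Rudelson and Vershynin \cite{RV}. The treatment of the major arcs follows Matom\"aki and Radziwi\l\l\ \cite{MR}.

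\section{A bound for every conductor; proof of Theorem \ref{C}(1)}\label{fixed}

\subsection{The torus}
Let $k\geq2$, $\cO=\Z[\zeta_k]$ and $G=\operatorname{Hom}(\cO,\R/\Z)$. Each $\beta\in\cO$ gives a character $e_\beta(x)=e(x(\beta))$ of the torus $G$, and $F_k$ is the function $F=\sum_{\zeta\in\mu_k}e_\zeta$. Fix a prime ideal $\mathfrak p$ above $p$, and let $G_p\subseteq G$ be its annihilator. Since $\cO/\mathfrak p=\FF_p$ and $\mu_k$ reduces bijectively onto $H$, the values of $F$ on $G_p$ are the $\eta_a$ with $a\in\FF_p$. These have modulus at most $k$, so
\begin{equation}\label{means}
\m(C_k)=\int_G\log^+|F|,\qquad h_{k,p}=\frac1p\sum_{x\in G_p}\log^+|F(x)|+O\Big(\frac{\log k}p\Big).
\end{equation}
Let $\mu$ be $\mu_k$ or $\pm\mu_k$. Distinct embeddings of $\cO$ give distinct characters of $\mu$, so orthogonality yields
\begin{equation}\label{frame}
\sum_{\zeta\in\mu}\Tr(\xi\zeta)^2=\#\mu\cdot\Tr(\xi\bar\xi)\qquad(\xi\in\cO\otimes\R).
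\end{equation}

\subsection{Using convexity}
\begin{proof}[Proof of Theorem \ref{C}(1)]
Identify the Lie algebra of $G$ with $\cO\otimes\R$ by the trace form. The preimage of $G_p$ is the fractional ideal $(\mathfrak{pd})^{-1}$, where $\mathfrak d$ is the different. Its covolume for the form $\Tr(\xi\bar\xi)$ is at most $1/p$. By Minkowski's theorem it contains some $\xi\neq0$ with $\Tr(\xi\bar\xi)\leq dp^{-2/d}$. It also contains the vectors $\xi_i=\xi\zeta_k^i$ for $0\leq i<d$, which form a basis of the Lie algebra. By \eqref{frame} and Cauchy--Schwarz, the derivatives of $F$ along $\xi_i$ satisfy $|\partial F|^2+|\partial^2F|\ll k^2dp^{-2/d}$.

Write $\log^+|z|=\max\{0,g(z)\}$, where $g$ is smooth with bounded first and second derivatives. Then for some $\varepsilon\ll k^2dp^{-2/d}$, the function $f=\log^+|F|$ satisfies
$$2f(x)\leq f(x+u\xi_i)+f(x-u\xi_i)+\varepsilon\qquad(x\in G,\ |u|\leq1).$$
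The average $\bar f$ of the translates of $f$ by $G_p$ satisfies the same inequality. On each line $x+\R\xi_i$ it has period $1$ in $u$, and applying the inequality at a maximum shows that it varies by at most $\varepsilon$ there. Hence $\bar f$ varies by at most $d\varepsilon$ on $G$. Thus $|\bar f(0)-\int_Gf|\leq d\varepsilon$, and we conclude by \eqref{means}.
\end{proof}

\section{Gaussian laws; proofs of Theorems \ref{B} and \ref{C}(2)}\label{gauss}

\subsection{Two lemmas}
For a complex random variable $Z$, put $\Phi_Z(t)=\E J_0(t|Z|)$. This is the average over $|u|=1$ of the characteristic function of $\Re(\bar uZ)$.

\begin{lemma}\label{bessel}
If $\E|Z|^2<\infty$, then $\displaystyle\E\log^+|Z|=\int_0^\infty(1-\Phi_Z(t))J_0(t)\frac{dt}t$.
\end{lemma}
\begin{proof}
The product $J_0(t)J_0(t|z|)$ is the average of $J_0(t|z+u|)$ over $|u|=1$. For $c>0$, Frullani's formula gives $\int_0^\infty(J_0(t)-J_0(ct))\,dt/t=\log c$. So Jensen's formula proves the case of constant $Z$. The general case follows by Fubini's theorem, since $J_0(t)\ll t^{-1/2}$ and $1-J_0(t)\ll t^2$.
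\end{proof}

We now regard $F$ as a random variable on $G$, and put $v=2k^2/d$.

\begin{lemma}\label{stein}
Let $|u|=1$, $Y=\Re(\bar uF)$ and $\sigma^2=\E Y^2$. For real $t$ and integers $r\geq1$,
$$|\E e^{itY}-e^{-\sigma^2t^2/2}|\leq\sqrt{2/d}\,\min\{1,kt^2\},\qquad\E Y^{2r}\leq\frac{(2r)!}{2^rr!}v^r .$$
\end{lemma}
\begin{proof}
Let $\mu=\pm\mu_k$ and $k^*=\#\mu\leq2k$. We have $Y=\sum_{\zeta\in\mu}c_\zeta e_\zeta$, where $|c_\zeta|^2=\sigma^2/k^*$ for every $\zeta$, and $\sigma^2\leq k$. Give $G$ the flat metric for which the frequencies have inner product $\langle\beta,\beta'\rangle=\Tr(\beta\bar\beta')/d$. Each $\zeta\in\mu$ has length $1$, so $-\nabla^2Y=Y$. Integration by parts gives, for smooth $g$,
\begin{equation}\label{ibp}
\E[Yg(Y)]=\E[\Gamma g'(Y)],\qquad\Gamma=|\nabla Y|^2=\sum_{\zeta,\zeta'\in\mu}\langle\zeta,\zeta'\rangle c_\zeta\bar c_{\zeta'}e_{\zeta-\zeta'} .
\end{equation}
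By \eqref{frame}, the Gram matrix of $\mu$ is $k^*/d$ times an orthogonal projection of rank $d$. Therefore $\Gamma\leq k^*\sigma^2/d\leq v$, and the moment bound follows from \eqref{ibp} by induction.

Next, $\E\Gamma=\sigma^2$. A non-zero complex number has at most two representations as $\zeta-\zeta'$, since two distinct circles meet in at most two points. Hence
$$\operatorname{Var}\Gamma\leq2(\sigma^2/k^*)^2\sum_{\zeta,\zeta'}\langle\zeta,\zeta'\rangle^2=2\sigma^4/d .$$
By \eqref{ibp}, $\varphi(t)=\E e^{itY}$ satisfies $\varphi'(t)=-t\,\E[\Gamma e^{itY}]$, so $|\varphi'+\sigma^2t\varphi|\leq\sqrt{2/d}\,\sigma^2|t|$. Multiplying by $e^{\sigma^2t^2/2}$ and integrating gives $|\varphi(t)-e^{-\sigma^2t^2/2}|\leq\sqrt{2/d}\,(1-e^{-\sigma^2t^2/2})$.
\end{proof}

\subsection{The cyclovariety}
\begin{proof}[Proof of Theorem \ref{B}]
Let $Z$ be a centred Gaussian variable with $\E|Z|^2=k$, real if $k$ is even and rotation invariant if $k$ is odd. Then $\Re(\bar uZ)$ and $\Re(\bar uF)$ have the same variance for every $u$. By the two lemmas,
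$$\big|\m(C_k)-\E\log^+|Z|\big|\ll\frac1{\sqrt d}\int_0^\infty\min\{1,kt^2\}|J_0(t)|\frac{dt}t\ll\frac{\log k}{\sqrt d}.$$
Finally, $\E\log^+|Z|=\E\log|Z|+O(k^{-1/2})$ and $\E\log|Z|=(\log k-\gamma_k)/2$.
\end{proof}

\subsection{The periods}
\begin{proof}[Proof of Theorem \ref{C}(2)]
Discard the primes that divide the norm of a non-zero sum of at most $2r$ elements of $\pm\mu_k$. There are at most $(2k+1)^{2r}$ such sums, each with norm at most $(2r)^d$ in modulus. So we discard at most $2rd(2k+1)^{2r}\leq(3k)^{4r}$ primes.

For any other $p$, let $F^*$ be the restriction of $F$ to $G_p$, with the uniform measure. The mean of $e_\beta$ on $G_p$ is $\one_{\beta\in\mathfrak p}$. Hence $\Re(\bar uF^*)$ and $\Re(\bar uF)$ have the same moments up to order $2r$. Put $\delta=2\sqrt{v/r}$, so that $2\leq\delta\ll k$. By Taylor's theorem and Lemma \ref{stein}, for $0\leq t\leq1/\delta$ the two characteristic functions differ by at most
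\begin{equation}\label{taylor}
2(vt^2/2)^r/r!\leq2(e/8)^r(\delta t)^{2r}\leq2e^{-r}(\delta t)^2 .
\end{equation}
Let $Z_0$ be an independent, rotation invariant random variable whose density is a fixed Schwartz function, chosen so that $\Phi_{Z_0}$ is supported in $[0,1]$. Adding $\delta Z_0$ multiplies $\Phi(t)$ by $\Phi_{Z_0}(\delta t)$. So Lemma \ref{bessel} and \eqref{taylor} give
$$\big|\E\log^+|F^*+\delta Z_0|-\E\log^+|F+\delta Z_0|\big|\leq e^{-r}.$$

It remains to remove $Z_0$. The mean of $\log^+|\cdot|$ on the circle with centre $z$ and radius $R$ differs from $\log^+|z|$ by at most $\log(1+R)$. By harmonicity, the difference is zero if $R\leq|z|-1$. Thus
$$\big|\E\log^+|z+\delta Z_0|-\log^+|z|\big|\ll(1+|\Re z|/\delta)^{-2}\log k .$$
Let $Y$ be $\Re F$ or $\Re F^*$; its variance is at least $k/2$. Esseen's concentration inequality \cite{Es}, Lemma \ref{stein} and \eqref{taylor} give
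$$\sup_x\mathbf P(|Y-x|\leq\delta)\ll\delta\int_0^{1/\delta}|\E e^{itY}|\,dt\ll\frac\delta{\sqrt k}+\frac1{\sqrt d}+e^{-r}\ll\sqrt{\frac k{rd}} .$$
The same bound therefore holds for $\E(1+|Y|/\delta)^{-2}$. We conclude by \eqref{means}, since $p>k$.
\end{proof}

\section{Primes of the form $kn+1$; proof of Proposition \ref{D}}\label{primes}

\subsection{The set-up}
In this section and the next, the earlier meanings of $d$, $p$, $v$ and $\mu$ are dropped. As usual, $\mu$, $\Lambda$ and $\tau$ are the M\"obius, von Mangoldt and divisor functions, and $m\sim M$ means $M<m\leq2M$. For standard tools we refer to \cite{IK}. Let $X$ be large, and put
$$L=\log X,\quad z=\exp(L^{9/10}),\quad y=L^{1/10},\quad A=L^{100},\quad Q=A^6,\quad P=Q^s,\quad K=AP.$$
Here $s\geq100$ is an absolute constant, fixed in \S\ref{major}. The letter $B$ denotes an arbitrarily large constant, on which implied constants may depend.

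Let $\cA$ be the set of products of $1000$ distinct primes $\sim y$, let $\cP$ be the set of primes $\sim P$, and let $\cK=\{ap:a\in\cA,\ p\in\cP\}$. Then $a\asymp A$ on $\cA$, $k\asymp K$ on $\cK$, and $\#\cK\geq K/L$. We write $\E_k$ for the average over $\cK$. An integer is \emph{rough} if it has no prime factor $\leq z$, and \emph{smooth} if it has no prime factor $>z$. Let $\rho$ be the indicator of the rough integers.

\begin{lemma}\label{moebius}
If $X^{1/200}\leq x\leq X^2$, $|t|\leq X^2$, and $\chi$ is a Dirichlet character of modulus at most $L^B$, then $\sum_{m\leq x}\mu(m)\rho(m)\chi(m)m^{-it}\ll xL^{-B}$.
\end{lemma}
\begin{proof}
Without the factor $\rho$, and for $X^{1/400}\leq x\leq X^2$, this is a standard consequence of the Vinogradov--Korobov zero-free region and Siegel's theorem (cf.\ \cite[\S2]{MRT}). Now $\mu\rho$ is the convolution of $\mu$ with the indicator of the smooth integers $u$. For $u\leq\sqrt x$ we apply the known bound. For the other $u$, Rankin's trick gives $\sum1/u\ll x^{-1/(2\log z)}L^{O(1)}\ll L^{-B}$.
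\end{proof}

The following bilinear estimate is proven in Section \ref{bilinear}.

\begin{proposition}\label{typeII}
Let $M\geq X^{1/200}$, $N\geq M\exp(L^{1/2})$ and $MN\asymp KX$. Let $f_1$ and $f_2$ be real functions bounded by $1$, supported on the rough integers $\sim M$ and $\sim N$ respectively. Suppose that one of them equals $\mu\rho$ on its dyadic interval. Then $f=f_1*f_2$ satisfies
$$\sum_n\Big|\sum_{k\in\cK}f(kn+1)\Big|^2\ll XK^2L^{-20}.$$
\end{proposition}

\subsection{Decomposing $\Lambda$}
Let $Z=2^{\lfloor L/100\rfloor}$. Multiplying Vaughan's identity by $\rho$ gives $\Lambda\rho=\rho\LI+\LII$ on the integers $\nu>Z$, where
$$\LI=\mu_{\leq Z}*\log-\mu_{\leq Z}*\Lambda_{\leq Z}*1,\qquad\LII=(\mu_{>Z}\,\rho)*\big((\Lambda_{>Z}*1)\rho\big).$$
Let $\rho^+(\nu)$ be the sum of $\mu(u)$ over the smooth $u\mid\nu$ with at most $i=\lfloor L^{1/10}/100\rfloor$ prime factors. Such $u$ are at most $X^{1/100}$. By Bonferroni's inequalities, $|\rho-\rho^+|$ is at most the number of squarefree divisors with $i+1$ prime factors, and hence at most $2^{-i}\tau^2$. Also $|\LI|\ll L\tau$ up to $X^2$. With $\Lambda^\sharp=\rho^+\LI$ we therefore have
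\begin{equation}\label{decomp}
\Lambda=\Lambda^\sharp+\LII+\mathcal R,\qquad\sum_{\nu\leq x}|\mathcal R(\nu)|\ll xL^{-B}\quad(X\leq x\leq X^2).
\end{equation}

Split $\LII$ into dyadic pieces, with factors of lengths $Z\leq M\leq N$. Only the $O(L)$ pieces with $MN\asymp KX$ are non-zero at some $kn+1$ with $n\sim X$. Each is $O(L)$ times a convolution of two functions bounded by $1$. If $N\geq M\exp(L^{1/2})$, then by Proposition \ref{typeII} and Cauchy--Schwarz the piece contributes $O(XL^{-8})$ to $\sum_{n\sim X}|\E_k\LII(kn+1)|$. There are $O(L^{1/2})$ other pieces. By the upper bound sieve, each of them contributes
$$\ll L\cdot\E_k\frac M{\log z}\cdot\frac N{\phi(k)\log z}\ll XL^{-4/5}.$$
Together with \eqref{decomp}, this gives
\begin{equation}\label{sharp}
\sum_{n\sim X}|\E_k(\Lambda-\Lambda^\sharp)(kn+1)|=o(X).
\end{equation}

\subsection{The linear part}
Expanding the definitions, $\Lambda^\sharp=g_0+g_1\log$ with $g_i=\lambda_i*1$, where $\lambda_i(d)\ll L\tau(d)^2$ is supported on $d\leq X^{1/20}$. In terms of Ramanujan sums $c_q$,
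$$g_i=\sum_{q\leq X^{1/20}}\hat g_i(q)c_q,\qquad\hat g_i(q)=\sum_{q\mid d}\frac{\lambda_i(d)}d\ll\frac{L^5\tau(q)^2}q .$$
Let $q\leq L^B$ and $X\leq x\leq X^2$, and sum \eqref{decomp} against $e(\nu/q)$ over $\nu\leq x$. The Siegel--Walfisz theorem evaluates the sum of $\Lambda$. The sum of $\LII$ is $O(xL^{-B})$ by Lemma \ref{moebius}, after expanding into characters modulo $q$. The sum of $g_i$ is $\hat g_i(q)x+O(X^{1/2})$ for every $x>0$. Hence $\hat g_0(q)+\hat g_1(q)(\log x-1)=\mu(q)/\phi(q)+O(L^{-B})$. Taking $x=X$ and $x=X^2$, we find
\begin{equation}\label{coeff}
\hat g_0(q)=\frac{\mu(q)}{\phi(q)}+O(L^{-B}),\qquad\hat g_1(q)\ll L^{-B}\qquad(q\leq L^B).
\end{equation}
Fix $U\geq2$, let $q_0$ be the product of the primes up to $U$, and put
$$\Lambda_U(\nu)=\sum_{q\mid q_0}\frac{\mu(q)}{\phi(q)}c_q(\nu)=\frac{q_0}{\phi(q_0)}\one_{(\nu,q_0)=1}.$$

\begin{lemma}\label{typeI}
We have $\sum_{n\sim X}|\E_k(\Lambda^\sharp-\Lambda_U)(kn+1)|^2\ll X/U+o(X)$ as $X\to\infty$, with an implied constant independent of $U$.
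\end{lemma}
\begin{proof}
Let $g=\sum\hat g(q)c_q$ be $g_1$ or $g_0-\Lambda_U$, and let $|u_k|\leq1$. Since $kn+1$ is coprime to $k$,
$$g(kn+1)=\sum_q\hat g(q,k)c_q(n+\bar k),\qquad\hat g(q,k)=\one_{(q,k)=1}\sum_{d\mid k}\mu(d)\hat g(dq),$$
where $\bar k$ is the inverse of $k$ modulo $q$. The large sieve and orthogonality modulo $q$ give
\begin{equation}\label{LS}
\sum_{n\sim X}|\E_ku_kg(kn+1)|^2\ll X\sum_qq\,\E_{k,k'}|\hat g(q,k)\hat g(q,k')|\one_{k\equiv k'\bmod q}.
\end{equation}
As $\tau(k)\ll1$, the terms with $k=k'$ contribute $O(XL^{27}/K)$. In the other terms $q\ll K$, so \eqref{coeff} applies to $dq$. For $g=g_1$, the right side of \eqref{LS} is therefore $O(XL^{-10})$.

For $g=g_0-\Lambda_U$, the prime factors of $k$ exceed $y$, so
$$\hat g(q,k)\ll(\one_{q>U}+y^{-1})/\phi(q)+L^{-B}.$$
Given $a$ and $k'$, the conditions $ap\equiv k'\bmod q$ and $(q,k')=1$ confine $p$ to one class modulo $q$. This has probability $O(1/\phi(q)+P^{-1/3})$, by Brun--Titchmarsh if $q\leq\sqrt P$ and trivially otherwise. Since $\sum_{q>U}q/\phi(q)^3\ll1/U$, the right side of \eqref{LS} is $O(X/U)+o(X)$.

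The lemma follows on writing $\log(kn+1)=\log k+\log n+O(1/X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
The primes in $\cP$ are equidistributed in the reduced classes modulo $q_0$. Hence, uniformly for even $n$ and large $X$,
$$\E_k\Lambda_U(kn+1)\geq2\prod_{\ell>2\text{ prime}}\Big(1-\frac1{(\ell-1)^2}\Big)-o(1)\geq1 .$$
Proper prime powers contribute $o(X)$ to $\sum_{n\sim X}\E_k\Lambda(kn+1)$. By \eqref{sharp} and Lemma \ref{typeI}, at most $O(X/\sqrt U)+o(X)$ even $n\sim X$ have no prime $kn+1$ with $k\in\cK$. Since $U$ is arbitrary, $\kappa(n)\ll K=L^{O(1)}$ for all but $o(X)$ even $n\sim X$. Finally, $\kappa(n)\leq2\kappa(2n)$.
\end{proof}

\section{The bilinear estimate; proof of Proposition \ref{typeII}}\label{bilinear}

\subsection{A determinant equation}
Expand the square as a sum over $k=ap$ and $k'=a'p'$. Shiu's theorem \cite{Sh} gives $\sum_nf(kn+1)^2\ll XL^3$. There are $O(K^2A^{-1/2})$ pairs $k,k'$ with $p=p'$ or $(a,a')>A^{1/2}$, and they contribute $O(XK^2L^{-47})$. From now on, all sums over $a,a'$ are restricted to $(a,a')\leq A^{1/2}$.

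For $p\neq p'$, the pairs $(\nu,\nu')=(kn+1,k'n+1)$ are exactly the solutions of
\begin{equation}\label{system}
a\mid\nu-1,\quad a'\mid\nu'-1,\quad h=0,\qquad\text{where }\Delta=k'\nu-k\nu',\quad h=\Delta-k'+k .
\end{equation}
Let $K_0=\lceil2^{1001}K\rceil\geq\max\cK$. Let $\omega$ be the trapezoid function equal to $1$ on $[-K_0,K_0]$ and to $0$ outside $[-2K_0,2K_0]$. Let $\MM$ be the set of $\xi\in\R/\Z$ within $2Q/K$ of a fraction $b/r$ with $r\leq Q$, so that $|\MM|\ll Q^3/K$. Then
$$\one_{h=0}=\omega(\Delta)\int_\MM e(\xi h)\,d\xi+\omega(\Delta)\int_{\MM^c}e(\xi h)\,d\xi=:\delta_1+\delta_2,$$
and
\begin{equation}\label{size}
|\delta_2|\leq\one_{h=0}+|\MM|\one_{|\Delta|\leq2K_0}.
\end{equation}
Let $S_i$ be the sum of $f(\nu)f(\nu')\delta_i$ over $a,a'$, $p\neq p'$ and $\nu,\nu'$, subject to the two congruences in \eqref{system}. It suffices to prove that $S_1,S_2\ll MNKL^{-20}$.

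\subsection{The major arcs}\label{major}
If $p=p'$, the condition $|\Delta|\leq2K_0$ leaves $O(1)$ values of $\nu'$ for each $\nu$, and conversely. So we may add these terms to $S_1$, at a negligible cost $O(A^2P|\MM|MNL^3)$.

Fix $a,a'$ and $\xi=b/r+\eta\in\MM$, and put $Y=KMN$. We must estimate
\begin{equation}\label{corr}
\sum_{j,j'}c(j)\overline{c'(j')}\,\omega(j-j')e(\eta(j-j')),\qquad c(j)=e(bj/r)\sum_{\substack{a'p'\nu=j\\a\mid\nu-1}}e(-\xi a'p')f(\nu),
\end{equation}
where $c'$ is defined symmetrically. Both sequences are supported on $j\asymp Y$ and bounded by the ternary divisor function, so $\sum|c'(j)|^2\ll YL^8$. The function $\omega(u)e(\eta u)$ has total variation $O(Q)$. By partial summation and Cauchy--Schwarz, \eqref{corr} is
$$\ll QL^4Y^{1/2}\sup_{0<U\leq4K_0}\Big(\int|\Sigma(x+U)-\Sigma(x)|^2dx\Big)^{1/2},\qquad\Sigma(x)=\sum_{j\leq x}c(j).$$
We treat the integral as in \cite{SV}. Inserting $\Sigma(x+u)$ and averaging over $2U\leq u\leq3U$ bounds it by $4U^{-1}\int_0^{3U}\int|\Sigma(x+u)-\Sigma(x)|^2dx\,du$. Substitute $x+u=xe^\theta$, where $\theta\ll U/Y$, and apply Plancherel's theorem in $\log x$. The result is
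$$\int|\Sigma(x+U)-\Sigma(x)|^2dx\ll Y\int_\R\Big|\sum_jc(j)j^{-it}\Big|^2\min\{(MN)^{-2},t^{-2}\}\,dt .$$
Rough $\nu$ are coprime to $ar$, so we may expand $\one_{a\mid\nu-1}e(ba'p'\nu/r)$ into $O(AQ)$ characters $\chi(\nu)$ modulo $ar$, with coefficients bounded by $1$. After summing over $a,a'$ and integrating over $\MM$, it suffices to bound $Q^6MN\max\mathcal I^{1/2}$, where
$$\mathcal I=\int_\R|D_0D_1D_2(t)|^2\min\{(MN)^{-2},t^{-2}\}\,dt .$$
Here $D_0(t)=\sum_{p\in\cP}u_pp^{-it}$ with $|u_p|\leq1$, and $D_i(t)=\sum_mf_i(m)\chi(m)m^{-it}$ for $i=1,2$. We will show that $\mathcal I\ll P^2Q^{-14}$, which is enough.

Let $\mathcal E=\{|t|\leq X^2:|D_0(t)|>PQ^{-8}\}$. The mean value theorem for Dirichlet polynomials gives $\int_{-T}^T|D_1D_2|^2\ll(T+MN)MNL^3$. So the $t\notin\mathcal E$, including those with $|t|>X^2$, contribute $O(P^2Q^{-16}L^3)$ to $\mathcal I$. Applying the same theorem to $D_0^j$ with $j=\lceil2L/\log P\rceil$ gives
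$$|\mathcal E|\ll(2P)^jj!\,P^j(PQ^{-8})^{-2j}\leq Q^{17j}\leq X^{50/s}.$$
By van der Corput's estimates \cite[Ch.~8]{IK}, there is an absolute constant $\varepsilon_0>0$ such that
$$\sum_{m\sim M'}m^{it}\ll\frac{M'}{1+|t|}+M'X^{-\varepsilon_0}\qquad(X^{1/200}\leq M'\leq X^2,\ |t|\leq2X^2).$$
We now fix $s=100+50/\varepsilon_0$. If $D_i$ has length $M'$, duality and Schur's test give
$$\int_{\mathcal E}|D_i|^2\ll M'\sup_{t\in\mathcal E}\int_{\mathcal E}\Big|\sum_{m\sim M'}m^{i(t-t')}\Big|\,dt'\ll M'^2L .$$
Apply Lemma \ref{moebius} to the factor that comes from $\mu\rho$, and this bound to the other one. Then $\mathcal E$ contributes $O(P^2L^{-B})$ to $\mathcal I$. This completes the estimate for $S_1$.

\subsection{The minor arcs: exchanging two factors}
In $S_2$ write $\nu=ml$ and $\nu'=m'l'$, with $m,m'\sim M$ and $l,l'\sim N$, and put $w=pl'$ and $w'=p'l$. Then
$$\Delta=a'mw'-am'w,\qquad h=a'(mw'-p')-a(m'w-p).$$
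A common prime factor of $m$ and $w$ would exceed $z$ and divide $\Delta$. But $\Delta\neq0$, since $p\nmid a'p'ml$, and only terms with $|\Delta|\leq2K_0<z$ contribute. So we may assume $(m,w)=1$, and likewise $(m',w')=1$.

Define a \emph{vertex} to be a triple $v=(m,w,p)$, where $m\sim M$ is rough, $w\in\Z$ is coprime to $m$, and $p\in\cP$. Put $g(v)=f_1(m)f_2(w/p)$ if $p\mid w$, and $g(v)=0$ otherwise. Then $\sum g(v)^2\ll MNP$, and
$$S_2=\sum_{a,a'}\sum_{\substack{v,v'\\p\neq p'}}g(v)g(v')\Theta_{a,a'}(v,v'),\qquad\Theta_{a,a'}(v,v')=\one_{a\mid mw'-p'}\one_{a'\mid m'w-p}\,\delta_2 .$$
Note that $\Theta_{a,a'}$ is defined whether or not $p\mid w$ and $p'\mid w'$.

Reduced fractions with denominators at most $2M$ are $(2M)^{-2}$ apart. Hence, given $a,a',m,w$, there are $O(P)$ pairs $(m',w')$ with $|\Delta|\leq2K_0$. Only $O(1)$ of them have $w'$ divisible by a given $p'$.

Call $v$ \emph{bad} if $jw/m$ is within $P^{1/3}/M$ of an integer for some $1\leq j\leq MP^{-2/3}$, and \emph{good} otherwise. For bad $v$ we have $jw\equiv i\bmod m$ with $0<|i|\leq2P^{1/3}$, and $(j,m)=1$ because $m$ is rough. So for each $m$ there are $O(MP^{-1/3})$ bad classes $w\bmod m$.

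We first bound the terms with $v$ bad. For fixed $a,a'$, group them into orbits under $(w,w')\mapsto(w+ta'm,w'+tam')$, $t\in\Z$. This preserves $\Delta$, $h$ and badness. Each orbit has a representative with $0\leq w<a'm$. There are $O(AM^2P^{-1/3})$ choices for $(m,w)$, and then $O(P)$ for $(m',w')$. The sum of \eqref{size} over $p,p'$ is $O(PQ^3)$. In each orbit, the conditions $0<w\leq4PN$, $p\mid w$ and $p'\mid w'$ allow $O(N/(AMP))$ values of $t$. The total over all $a,a'$ is $O(A^2Q^3P^{-1/3}MNP)$, which is negligible. The same applies to bad $v'$.

From now on all vertices are good. For a uniformly random partition $\cP=\cP_1\sqcup\cP_2$, we have $\one_{p\neq p'}=4\,\E[\one_{p\in\cP_1}\one_{p'\in\cP_2}]$. So it suffices to fix a partition and bound the part $S_3$ of the sum in which $p\in\cP_1$ and $p'\in\cP_2$.

\subsection{Cutting into small matrices}
Let $W$ be the product of the primes $\sim y$. Given $a,a'$, the number of pairs of divisors $d,d'$ of $W$ with $d/d'=a/a'$ is $\tau(W)/\tau_{a,a'}$, where $\tau_{a,a'}=\tau(aa'/(a,a')^2)\ll1$. Define a matrix $\Xi$, with rows $(d,v)$ for $d\mid W$, $p\in\cP_1$ and columns $(d',v')$ for $d'\mid W$, $p'\in\cP_2$, by
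$$\Xi\big((d,v),(d',v')\big)=\sum_{a/a'=d/d'}\tau_{a,a'}\Theta_{a,a'}(v,v').$$
This sum has at most $A^{1/2}$ terms, since a term is determined by $(a,a')$. We have
\begin{equation}\label{lift}
S_3=\frac1{\tau(W)}\sum_{d,v,d',v'}g(v)g(v')\,\Xi\big((d,v),(d',v')\big).
\end{equation}
Give $(d,v)$ the position $\sigma=dw/m$. For a non-zero entry, $|\sigma-\sigma'|=d|\Delta|/(amm')\leq1/J$, where $J=\lfloor M^2/(2K_0W)\rfloor$. Let $\Xi_j$ be the submatrix with rows $\lfloor J\sigma\rfloor=j$ and columns $|\lfloor J\sigma'\rfloor-j|\leq1$. Each non-zero entry lies in exactly one $\Xi_j$, and each column occurs in at most three.

By the spacing of fractions, $\Xi_j$ has $O(\tau(W)PKW)$ rows and columns. Fix $V=\exp(O(y))$ exceeding these dimensions, the moduli of all entries, $W$ and $2P$. Let $\Pi_p$ be the coordinate projection onto the rows with a given prime $p$ and with $p\mid w$. Define $\Pi'_{p'}$ likewise for the columns.

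\begin{lemma}\label{norms}
For all $j\in\Z$, $p\in\cP_1$ and $p'\in\cP_2$, the operator norms satisfy
$$\|\Xi_j\|\ll P,\qquad\|\Pi_p\Xi_j\|^2+\|\Xi_j\Pi'_{p'}\|^2\ll PA^{3/2},\qquad\|\Pi_p\Xi_j\Pi'_{p'}\|\ll A^{1/2}.$$
\end{lemma}
\begin{proof}
\emph{Step 1: coordinates.} Fix $a$ and a good $(m_0,w_0)$, and put $\theta=aw_0/m_0$. For a sufficiently large absolute constant $c$, consider the convex body
$$\Omega=\{(x_1,x_2):|x_1|\leq2M,\ |x_2-\theta x_1|\leq cK/M\},$$
of area $\asymp K$. A non-zero integer point of $P^{-3/4}\Omega$ would have $x_1\neq0$, and the multiplier $a|x_1|$ would show that $(m_0,w_0)$ is bad. So the first minimum of $\Omega$ is at least $P^{-3/4}$. By Minkowski's second theorem, there is a basis of $\Z^2$ in which the two coordinates of the points of $\Omega$ are bounded by $U_1$ and $U_2$, where
$$U_1U_2\asymp K,\qquad P^{1/4}\ll U_2\leq U_1\ll P^{3/4}.$$

\emph{Step 2: the first bound.} The part of $\Xi$ belonging to one pair $a,a'$ is a direct sum of copies of $\tau_{a,a'}\Theta_{a,a'}$. Once $m\bmod a$ and $m'\bmod a'$ are fixed, each congruence in $\Theta_{a,a'}$ involves just one vertex. So the congruences cost a factor $O(A^2)$ in the norm. Since $e(\xi h)=e(\xi\Delta)e(\xi ap)e(-\xi a'p')$, Parseval's identity in $p$ and $p'$ gives
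$$\|\Xi_j\|\ll A^4\sup_{a,a'}\sup_{\xi\notin\MM}\big\|\big(\omega(\Delta)e(\xi\Delta)\big)_{(m,w),(m',w')}\big\| .$$
Group the rows of the last matrix by placing $aw/m$ in intervals of length $K/M^2$. Each column meets $O(1)$ groups, so it suffices to treat one group and the columns that meet it. The corresponding vectors $(m,aw)$ and $(m',a'w')$ lie in one body $\Omega$ as in Step 1, and $\Delta$ is their determinant.

Write $\omega(\Delta)=\int\hat\omega(\eta)e(\eta\Delta)\,d\eta$, where $\hat\omega(\eta)\ll\min\{K,K^{-1}\eta^{-2}\}$. The range $|\eta|>Q/K$ contributes $O(K/Q)$ to the norm, since the matrix has $O(K)$ rows and columns. For $|\eta|\leq Q/K$, Dirichlet's theorem gives a reduced fraction with $r\leq K/Q$ and $|\xi+\eta-b/r|\leq Q/(rK)$. As $\xi\notin\MM$, we have $r>Q$.

In the coordinates of Step 1, the matrix $(e((\xi+\eta)\Delta))$ is, up to conjugation, a submatrix of $E\otimes E^*$, where $E=(e((\xi+\eta)xx'))_{|x|\leq U_1,|x'|\leq U_2}$. Schur's test for $EE^*$ and Vinogradov's estimate for sums of geometric series give
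$$\|E\otimes E^*\|=\|E\|^2\ll(U_1/r+1)(U_2+r\log r)\ll KL/Q .$$
Thus $\|\Xi_j\|\ll A^4KL/Q\leq P$.

\emph{Step 3: row and column sums.} By \eqref{size}, we have $|\Xi|\ll\Xi^{(1)}+\Xi^{(2)}$ entrywise. Here $\Xi^{(1)}$ counts the pairs $a,a'$ for which $h=0$ and both congruences hold, and $\Xi^{(2)}$ is $Q^3/K$ times the number of pairs with $|\Delta|\leq2K_0$. By the spacing of fractions, the row sums of $\Xi^{(2)}$ are $O(APQ^3)$, and the column sums of $\Pi_p\Xi^{(2)}$ are $O(AQ^3/P)$.

For $\Xi^{(1)}$, fix a row and $a,a'$. The vector $(m',a'w')$ lies in the body $\Omega$ attached to $(m,w)$. Its class modulo $a'$ is determined, because $m'w\equiv p\bmod a'$. By Step 1 there are $O(U_1U_2/A^2)=O(P/A)$ such vectors, and $h=0$ determines $p'$. So the row sums of $\Xi^{(1)}$ are $O(PA)$.

Now fix a column and $p$. Suppose that $(a,a',m,w)$ and $(\tilde a,\tilde a',\tilde m,\tilde w)$ both satisfy $h=0$, with $p\mid w$ and $p\mid\tilde w$. Reducing $h=0$ modulo $p$ gives $mw'\equiv p'\equiv\tilde mw'$. Hence $m-\tilde m=ip$ with $|i|\leq M/P$. Reducing modulo $m'$ gives $a'(mw'-p')\equiv-ap$ and $\tilde a'(\tilde mw'-p')\equiv-\tilde ap$, so
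$$a'\tilde a'iw'\equiv a'\tilde a-a\tilde a'\pmod{m'}.$$
Since $v'$ is good, this forces $i=0$, and then $a/a'=\tilde a/\tilde a'$. This ratio and $m$ determine $d$ and $w$. So each column of $\Pi_p\Xi^{(1)}$ has at most one non-zero entry, and that entry is at most $A^{1/2}$.

All of this holds equally with rows and columns exchanged. The squared norm of a matrix is at most the product of its largest absolute row and column sums. Applying this to $\Xi^{(1)}$ and $\Xi^{(2)}$ separately proves the remaining bounds.
\end{proof}

\subsection{Divisibility as a random restriction}
Put $\Pi=\sum_p\Pi_p$, $\Pi'=\sum_{p'}\Pi'_{p'}$ and $T_j=\Pi\Xi_j\Pi'$. Since $g$ is supported on $p\mid w$, we may replace $\Xi_j$ by $T_j$ in \eqref{lift}. Let
$$\lambda=LA^{3/4}=AL^{-24},\qquad R=\lfloor L^{1/5}\rfloor,\qquad t_0=\lceil4PN/M\rceil .$$

\begin{lemma}\label{random}
For every $j$, we have $\|T_{j+tJW^2}\|\leq e\lambda$ for all but at most $3Ve^{-2R}t_0$ integers $0\leq t<t_0$.
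\end{lemma}
\begin{proof}
Apply the shift $w\mapsto w+tmW^2/d$ to all rows and columns. It adds $tW^2$ to each position. It preserves goodness, and for $a/a'=d/d'$ it preserves $\Delta$, $h$ and both congruences. So it identifies $\Xi_j$ with $\Xi_{j+tJW^2}$, and $T_{j+tJW^2}$ with
$$T(t)=\Pi(t)\Xi_j\Pi'(t),\qquad\Pi(t)=\sum_p\Pi_{p,t},\quad\Pi'(t)=\sum_{p'}\Pi'_{p',t}.$$
Here $\Pi_{p,t}$ selects the rows with prime $p$ for which $p\mid w+tmW^2/d$, and $\Pi'_{p',t}$ is defined likewise. The projection $\Pi_{p,t}$ depends only on $t\bmod p$, and each row with prime $p$ is selected for exactly one class. By the Chinese remainder theorem, Lemma \ref{norms} holds for $\Pi_{p,t}$ and $\Pi'_{p',t'}$ with arbitrary $t,t'$.

First let $t$ be uniform modulo $\prod_{p\in\cP}p$, so that its residues modulo the various primes are independent. We use the following case of the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}. If $Y_i$ are independent positive semidefinite matrices of dimension at most $V$, with $\|Y_i\|\leq b$ always, then $\|\sum Y_i\|\leq e^2\|\sum\E Y_i\|+Lb$ with probability at least $1-Ve^{-L}$. For a fixed matrix $\Psi$, take $Y_p=\Psi^*\Pi_{p,t}\Psi$, so that $\sum\E Y_p\preceq\Psi^*\Psi/P$. With that probability we get
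\begin{equation}\label{chernoff}
\|\Pi(t)\Psi\|^2\leq e^2\|\Psi\|^2/P+L\max_{p,u}\|\Pi_{p,u}\Psi\|^2 .
\end{equation}
The same holds for multiplication by $\Pi'(t)$ on the right.

Apply the latter version to $\Xi_j$ and to the at most $2P^2$ matrices $\Pi_{p,u}\Xi_j$. By Lemma \ref{norms}, it gives
$$\|\Xi_j\Pi'(t)\|^2\ll LPA^{3/2},\qquad\max_{p,u}\|\Pi_{p,u}\Xi_j\Pi'(t)\|^2\ll A^{3/2}.$$
Then condition on the residues modulo the primes in $\cP_2$, and apply \eqref{chernoff} to $\Psi=\Xi_j\Pi'(t)$. We obtain $\|T(t)\|^2\ll LA^{3/2}$, and hence $\|T(t)\|\leq\lambda$, outside an event of probability at most $V^4e^{-L}$. Always $\|T(t)\|\leq V^2$, and $R\log V\ll L^{3/10}$. Therefore
$$\E\operatorname{tr}\big((T(t)T(t)^*)^R\big)\leq V\lambda^{2R}+V^{4R+5}e^{-L}\leq2V\lambda^{2R}.$$

This trace is a sum of at most $V^{2R}$ terms. Each is a constant of modulus at most $V^{2R}$ times the indicator of a residue class of $t$, or is zero. If $t$ is instead uniform on the integers in $[0,t_0)$, the mean therefore changes by at most $V^{4R}/t_0$. This is at most $1$, because $t_0\geq\exp(L^{1/2})$. Markov's inequality proves the lemma.
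\end{proof}

\begin{proof}[End of the proof of Proposition \ref{typeII}]
On the support of $g$ we have $0<\sigma<Wt_0$. So only the indices $0\leq j<JW^2t_0$ contribute to \eqref{lift}, and $JW^2t_0\ll WMN$. By Lemma \ref{random}, at most $O(V^2e^{-2R}MN)$ of them have $\|T_j\|>e\lambda$. Each of these contributes at most $V^3$, for a total of $O(MN)$. By Cauchy--Schwarz, the other indices contribute
$$\ll\frac\lambda{\tau(W)}\sum_{d\mid W}\sum_vg(v)^2\ll\lambda MNP=MNKL^{-24}.$$
This gives the required bound for $S_3$, and hence for $S_2$.
\end{proof}

\section{Almost all degrees; proof of Theorem \ref{A}}\label{final}

\begin{proof}[Proof of Theorem \ref{A}]
Let $L=\log X$. By the Brun--Titchmarsh inequality, the number of $n\sim X$ with $\kappa(n)\leq L/\log L$ is
$$\ll\sum_{k\leq L/\log L}\frac{kX}{\phi(k)L}\ll\frac X{\log L},$$
as already noted in \cite[\S9.2]{CHR}. Together with Proposition \ref{D}, this shows that all but $o(X)$ integers $n\sim X$ satisfy
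\begin{equation}\label{range}
L/\log L<\kappa(n)\leq(2L)^\vartheta .
\end{equation}
Apply Theorem \ref{C}(2) with $r=\lfloor L^{9/10}\rfloor$ to every $k$ in this range. There are at most $\exp(O(L^{9/10}\log L))=X^{o(1)}$ exceptional pairs $(k,p)$ in total, and each determines a single $n$.

For the remaining $n$ and $k=\kappa(n)$, we have $k/\phi(k)\ll\log L$. So the error terms in Theorems \ref{B} and \ref{C}(2) are $O(L^{-9/20}(\log L)^2)=O(L^{-2/5})$. This proves \eqref{new}. Inserting \eqref{range} gives \eqref{loglog}.
\end{proof}

\begin{remark}
The constant $\frac12$ in \eqref{loglog} is optimal. Let $r(n)$ count the $k\leq L$ for which $kn+1$ is prime. The Siegel--Walfisz theorem gives $\sum_{n\sim X}r(n)\gg X$, and the upper bound sieve gives
$$\sum_{n\sim X}r(n)^2\ll X+\frac X{L^2}\sum_{k'<k\leq L}\frac{kk'(k-k')}{\phi(k)\phi(k')\phi(k-k')}\ll X .$$
By Cauchy--Schwarz, $\kappa(n)\leq\log n$ for a positive proportion of all $n$. For almost all of these, \eqref{new} gives $\m(\alpha_n)\leq\frac12n\log\log n$.
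\end{remark}

\section{Some open problems}\label{open}

\begin{enumerate}
\item Is $\m(\alpha_n)\sim\frac12n\log\log n$ for almost all $n$? By Theorem \ref{A}, this is equivalent to $\kappa(n)=(\log n)^{1+o(1)}$ for almost all $n$. That follows from the prime tuplets conjecture \cite{Gr}, but our value of $\vartheta$ is very far from $1$.
\item What is the best exponent in Theorem \ref{C}(1) when $\phi(k)>2$?
\item Is $\m(\alpha_n)/n-\m(C_{\kappa(n)})=o(1)$ with no exceptional set of degrees?
\item Let $m_n$ be the least positive Mahler measure of an algebraic integer that generates a cyclic field of degree $n$. Theorem \ref{A} gives $m_n\ll n\log\log n$ for almost all $n$. Is this the true order?
\end{enumerate}

\end{document}
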